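# CDW AMPLITUDE OF HALOGEN-BRIDGED Pt COMPLEXES: RIGOROUS BOUNDS FROM OPTICAL AND RAMAN DATA

Claude

*Autonomous unpublished manuscript*

The Charge Density Wave (CDW) amplitude of mixed-valence halogen-bridged chains is related to their optical and Raman spectra without cluster or mean-field approximations. We treat the infinite one-band chain, with arbitrary on-site interaction and long-range Coulomb repulsion. The charge fluctuations at every wavevector are shown to be bounded by two zone-center experiments, the charge-transfer absorption and the softening of the Raman mode. For the mixed-valence state this gives a lower limit on the CDW amplitude which contains no parameter of the electronic hamiltonian. An upper limit requires only the transfer integral, and the two limits agree to leading order for strong CDW. We also prove that the electronic response which softens the Raman branch decreases from zone center to zone boundary, and we bound the decrease. Published data for $[Pt(en)_2][Pt(en)_2Cl_2](ClO_4)_4$ give an amplitude of at least 0.84 and a transfer integral of at least 0.50 eV.

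PACS: 71.45.Lr; 63.20.Kr; 78.30.-j; 71.10.Fd

## I. INTRODUCTION

In halogen-bridged platinum chains (MX chains) the metal valence alternates between $II+\rho$ and $IV-\rho$. The CDW amplitude, $\sigma=1-\rho$, measures the outcome of the competition between electron-phonon (e-ph) and electron-electron interactions, but it cannot be read directly from the spectra. One-band,[1] two-band and density-functional calculations[2] provide it only after the interaction parameters, or an approximation to the correlations, have been chosen.

Girlando, Painelli, Ardoino and Bellitto[3] took a spectroscopic route. From a reference force field they extracted the electronic susceptibility $\chi_v$ which softens the Raman-active Pt-Cl stretching mode. They then obtained $\sigma$ by fitting $\chi_v$ and the optical data with a cluster of three Pt sites. The error of this trimer model is not known, and the model is expected to fail at intermediate $\sigma$. It also has no wavevector dependence. Therefore the maximum of $\chi_v(q)$ at the zone center, invoked to explain the upward dispersion of the Raman branch,[4] could only be argued qualitatively. The analogous dispersion in organic charge-transfer (CT) stacks was later calculated for uncorrelated electrons.[5]

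Two groups of exact results bear on the problem. First, sum rules bound the long-wavelength charge fluctuations of an insulator by its optical constants.[6] They have been extended to finite wavevector, where they need the response measured at that wavevector, for instance by x-ray scattering.[7] Second, half-filled Hubbard models are reflection positive.[8,9] In spin systems this property gives spectral representations and structure factors which are monotonic in the wavevector.[10,11] In Ref. 11, the work closest to ours in method, monotonicity is combined with sum rules to exclude several types of order in frustrated magnets.

Here we use these ideas to bound $\sigma$ for the full electronic hamiltonian of Ref. 3. Since $\sigma$ is a local quantity, all wavevectors contribute to it, whereas light probes only the zone center. The link is an interpolation inequality, stronger than monotonicity, which we prove for both the structure factor and the static susceptibility.

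## II. OPTICAL DATA AND RESULTS

Three spectroscopic quantities enter the analysis. The first is the total oscillator strength $f$ of the CT absorption per $Pt^{II}$-$Pt^{IV}$ pair. The second is the mean CT energy $\bar\omega$, where $1/\bar\omega$ is the average of $1/\omega$ weighted by oscillator strength. The third is $\chi_v$, which follows from the observed and reference Raman frequencies, $\omega_s$ and $\omega_s^o$, and the e-ph coupling constant $g_s$:[3]

$$\omega_s^2=(\omega_s^o)^2-\omega_s^o g_s^2\chi_v . \tag{1}$$

Frequencies are in energy units. With $d$ the Pt-Pt distance and $m_e$ the electron mass, we define

$$K=\frac{\hbar^2 f}{2m_ed^2},\qquad A=\sqrt{K\chi_v},\qquad B=\frac{A}{1+\sqrt{A\bar\omega/2K}} . \tag{2}$$

The main result is that the infinite interacting chain satisfies

$$\sigma(1-\sigma)\le B,\qquad\qquad \sigma^2\le 1-\frac{K^2}{2t^2}, \tag{3}$$

where $t$ is the CT integral. For $B<1/4$ the first inequality forbids all amplitudes between the roots $\sigma_\pm=\frac12\pm\sqrt{\frac14-B}$. The mixed-valence state lies above $\sigma_+$, and a Mott-like state below $\sigma_-$. The two cases are distinguished by a third inequality, involving the lowest vertical triplet excitation energy $E_T$:

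$$\sigma^2\ge 1-B-K/E_T . \tag{4}$$

None of these relations assumes that $\sigma$ is close to one. Table I collects the published data to which we apply them. No new measurements are reported.

Table I. Input data, from Ref. 3. Oscillator strengths in parentheses are trimer-model predictions, since no measured value is given there.

| | Complex[a] | $d$/Å | $\chi_v$/eV$^{-1}$ | $\omega_{CT}$/eV | $f$ |
|---|---|---|---|---|---|
| **(1)** | $[Pt(chxn)_2][Pt(chxn)_2Cl_2](ClO_4)_4$ | 5.711 | 0.066 | 3.2 | (1.2) |
| **(2)** | $[Pt(en)_2][Pt(en)_2Cl_2](ClO_4)_4$ | 5.442 | 0.188 | 2.72 | 3.0 |
| **(3)** | $[Pt(chxn)_2][Pt(chxn)_2Cl_2]Cl_4$ | 5.158 | 0.321 | 2.19 | (4.5) |

[a] en = ethylenediamine; chxn = 1,2-diaminocyclohexane.

## III. ELECTRON-PHONON COUPLING AND SUM RULES

We consider $N$ electrons on a ring of $N=2M$ equally spaced Pt sites, with $M$ odd and $M\ge3$. The nuclei are at their equilibrium positions. In terms of $\nu_j=n_j-1$, the hamiltonian of Ref. 3 is, up to a constant,

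$$\mathcal H=-\Delta\sum_j(-1)^j\nu_j+T+\frac U2\sum_j\nu_j^2+\frac12\sum_{i\ne j}V_{ij}\nu_i\nu_j , \tag{5}$$

where $T=-t\sum_{j,\alpha}(a^+_{j\alpha}a_{j+1,\alpha}+\text{H.c.})$ and $\alpha$ is the spin index. The sign of $t$ is a convention, and we take $t>0$. The site-energy alternation $\Delta$ and the on-site interaction $U$ are arbitrary.

The intersite repulsion acts along both arcs of the ring, $V_{ij}=V(|i-j|)+V(N-|i-j|)$, and we assume

$$V(r)=\int_0^1\lambda^{r-1}d\mu(\lambda), \tag{6}$$

with $\mu$ a finite positive measure. This covers, at any strength, the Coulomb potential ($d\mu\propto d\lambda$), its exponentially screened form (the same measure restricted to $\lambda\le e^{-\kappa}$), and the nearest-neighbor repulsion ($\mu$ concentrated at $\lambda=0$).

Every spin multiplet has a member with $M$ electrons of each spin, so we work in that subspace. Since $M$ is odd, the Jordan-Wigner transformation maps the electrons onto two species of hard-core bosons $b_{j\alpha}$, with hopping element $-t$ on all $N$ bonds. By the Perron-Frobenius theorem the ground state $|G\rangle$ is nondegenerate and has a positive amplitude on every configuration. It overlaps the closed-shell configuration $Pt^{II}Pt^{IV}Pt^{II}\cdots$, and is therefore a singlet.

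The exchange $b\leftrightarrow b^+$ followed by a one-site translation sends $\nu_j$ into $-\nu_{j+1}$ and leaves $\mathcal H$ unchanged. Hence $\langle\nu_j\rangle=(-1)^j\sigma$, and we number the sites so that $\sigma\ge0$. For the same reason the real symmetric matrices

$$S_{ij}=\langle\nu_i\nu_j\rangle-\langle\nu_i\rangle\langle\nu_j\rangle,\qquad \chi_{ij}=2\sum_F\frac{\langle G|\nu_i|F\rangle\langle F|\nu_j|G\rangle}{\omega_F} \tag{7}$$

depend only on $i-j$. Here $F$ runs over the excited states, with excitation energies $\omega_F$. With $\nu_k=N^{-1/2}\sum_je^{ikj}\nu_j$ and $k$ a multiple of $k_1=2\pi/N$, the Fourier transforms are

$$S(k)=\sum_F|\langle F|\nu_k|G\rangle|^2,\qquad \chi(k)=2\sum_F\frac{|\langle F|\nu_k|G\rangle|^2}{\omega_F}. \tag{8}$$

The Raman mode modulates $\Delta$, so $\chi_v=\chi(\pi)$. At phonon wavevector $q$, in units of $1/d$, the corresponding response is $\chi_v(q)=\chi(\pi-q)$. The zone boundary is at $q=\pi/2$.

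Only $T$ fails to commute with $\nu_k$, and the double commutator gives

$$\sum_F\omega_F|\langle F|\nu_k|G\rangle|^2=\tfrac12\langle[\nu_k^+,[T,\nu_k]]\rangle=2K\sin^2(k/2), \tag{9}$$

where $K=-\langle T\rangle/N$. The oscillator strength per Pt pair of the transition to $F$ is the long-wavelength limit of $(4m_ed^2/\hbar^2)\,\omega_F|\langle F|\nu_k|G\rangle|^2/k^2$. On the ring this means $k=k_1$ and $N\to\infty$. Summing over $F$ shows that $K$ is the quantity defined in Eq. 2.

The definition of $\bar\omega$, and the Schwarz inequality applied to Eqs. 8 and 9 as in Refs. 6 and 7, now give

$$S(k_1)=\frac{2K}{\bar\omega}\sin^2(k_1/2),\qquad S(\pi)\le\sqrt{K\chi_v}=A. \tag{10}$$

The two experiments thus control the two ends of the interval $0<k\le\pi$. In passing to the infinite chain we assume that $\sigma$ and the spectroscopic quantities converge, the latter to finite nonzero values, as appropriate to an insulator.

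## IV. WAVEVECTOR DEPENDENCE OF THE CHARGE RESPONSE

We first establish the reflection property, following the matrix method of Refs. 8 and 12 and treating the long-range potential as in Ref. 13. We cut the ring into the sites $j=1,\dots,M$ and their mirror images $\bar\jmath=N+1-j$, and describe the second half in terms of holes. Then $b_{\bar\jmath\alpha}=1\otimes b^+_{j\alpha}$ and $\nu_{\bar\jmath}=-1\otimes\nu_j$. Because $(-1)^{\bar\jmath}=-(-1)^j$, the two halves have the same real internal hamiltonian $h$.

The hopping across the cuts becomes $-t(b^+_{j\alpha}\otimes b^+_{j\alpha}+b_{j\alpha}\otimes b_{j\alpha})$, summed over $\alpha$ and $j=1,M$. The repulsion between the halves becomes $-\sum_{ij}V_{i\bar\jmath}\,\nu_i\otimes\nu_j$, where

$$V_{i\bar\jmath}=\int_0^1\left(\lambda^{i-1}\lambda^{j-1}+\lambda^{M-i}\lambda^{M-j}\right)d\mu(\lambda)$$

is a positive semidefinite matrix. Once this matrix is diagonalized, all terms joining the halves take the form $-\Gamma_l\otimes\Gamma_l$, with real operators $\Gamma_l$.

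For arbitrary real $\phi_1,\dots,\phi_M$ we set $X=\sum_j\phi_j\nu_j$ and $\bar X=\sum_j\phi_j\nu_{\bar\jmath}$, and consider

$$\mathcal H(\eta,\eta')=\mathcal H+\eta X-\eta'\bar X=(h+\eta X)\otimes1+1\otimes(h+\eta'X)-\sum_l\Gamma_l\otimes\Gamma_l . \tag{11}$$

A real normalized wavefunction is a square matrix $\Psi$, whose rows and columns label the configurations of the two halves. Its energy is

$$\text{Tr}[(h+\eta X)\Psi\Psi^T]+\text{Tr}[(h+\eta'X)\Psi^T\Psi]-\sum_l\text{Tr}(\Psi^T\Gamma_l\Psi\Gamma_l^T).$$

Having $M$ electrons of each spin means that $\Psi$ commutes with the two number operators of the half ring. The matrices $\Psi_L=(\Psi\Psi^T)^{1/2}$ and $\Psi_R=(\Psi^T\Psi)^{1/2}$ share this property and are normalized, so they are admissible wavefunctions. With the singular value decomposition $\Psi=\sum_ap_a\mathbf u_a\mathbf v_a^T$, $p_a\ge0$, we have

$$\text{Tr}(\Psi^T\Gamma\Psi\Gamma^T)=\sum_{ab}p_ap_b(\mathbf u_a^T\Gamma\mathbf u_b)(\mathbf v_a^T\Gamma\mathbf v_b)\le\tfrac12\text{Tr}(\Psi_L\Gamma\Psi_L\Gamma^T)+\tfrac12\text{Tr}(\Psi_R\Gamma\Psi_R\Gamma^T).$$

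Therefore

$$\langle\mathcal H(\eta,\eta')\rangle_\Psi\ge\tfrac12\langle\mathcal H(\eta,\eta)\rangle_{\Psi_L}+\tfrac12\langle\mathcal H(\eta',\eta')\rangle_{\Psi_R}. \tag{12}$$

Eq. 12 has two consequences. At $\eta=\eta'=0$ it shows that $\Psi_L$ is a ground state whenever $\Psi$ is. The unique ground state can then be taken as a positive semidefinite matrix. Denoting by $\delta$ the deviation from the mean, we obtain $\langle\delta X\,\delta\bar X\rangle=-\text{Tr}(\Psi\,\delta X\,\Psi\,\delta X)\le0$.

Secondly, the ground state energies satisfy $E(\eta,-\eta)\ge\frac12[E(\eta,\eta)+E(-\eta,-\eta)]$. To second order,

$$E(\eta,\eta')=E(0,0)+(\eta+\eta')\langle X\rangle-\tfrac12(\eta^2+\eta'^2)\chi_{XX}+\eta\eta'\chi_{X\bar X},$$

where $\chi_{XX}=\sum\phi_i\phi_j\chi_{ij}$ and $\chi_{X\bar X}=\sum\phi_i\phi_j\chi_{i\bar\jmath}$. Comparing the terms in $\eta^2$ gives $\chi_{X\bar X}\le0$.

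Thus, if $C_r$ stands for either $S_{j,j+r}$ or $\chi_{j,j+r}$,

$$\sum_{i,j=1}^M\phi_i\phi_j\,C_{i+j-1}\le0\quad\text{for all real }\phi. \tag{13}$$

We next turn Eq. 13 into a spectral representation, the finite-ring counterpart of that used in Ref. 10. Let $m_n=-C_{n+1}$, for $n=0,\dots,N-2$. By a classical argument of moment theory, $m$ belongs to the convex cone generated by the vectors with components $x^ny^{N-2-n}$, where $x^2+y^2=1$.

Indeed, this cone is closed, because the generators form a compact set on which the sum of the first and last components is positive. If $m$ were outside it, a separating plane would give a nonnegative polynomial $\sum_nc_nx^n$, of degree at most $N-2$, with $\sum_nc_nm_n<0$. But such a polynomial is a sum of two squares of polynomials of degree at most $M-1$, so Eq. 13 implies $\sum_nc_nm_n\ge0$.

Hence $m$ is a finite positive combination of generators. Since $C_r=C_{N-r}$, each generator may be symmetrized in $x$ and $y$. Let $\lambda$ be whichever of $x/y$ and $y/x$ has modulus at most one. As $N-2$ is even, we find

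$$-C_r=\sum_aw_a\left(\lambda_a^{r-1}+\lambda_a^{N-1-r}\right),\qquad 1\le r\le N-1, \tag{14}$$

with $w_a\ge0$ and $-1\le\lambda_a\le1$.

Charge conservation gives $\sum_{r=0}^{N-1}C_r=0$. The Fourier transform is then $C(k)=2\sum_aw_a\sum_{r=1}^N\lambda_a^{r-1}(1-\cos kr)$. For $|\lambda|<1$ and $e^{ikN}=1$, the geometric sum is

$$\sum_{r=1}^N\lambda^{r-1}(1-\cos kr)=\frac{2(1-\lambda^N)}{1-\lambda^2}\,\frac1{1+\xi^2\cot^2(k/2)},\qquad \xi=\frac{1-\lambda}{1+\lambda}.$$

For $\lambda=1$ the sum equals $N$ at all $k\ne0$, which corresponds to $\xi=0$. For $\lambda=-1$ it equals $N\delta_{k,\pi}$, which we denote by $\xi=\infty$. On every ring, therefore,

$$C(k)=\sum_a\frac{W_a}{1+\xi_a^2\cot^2(k/2)},\qquad W_a\ge0,\quad 0<k\le\pi . \tag{15}$$

Each term is nondecreasing in $k$. In particular, *$\chi_v(q)$ is largest at the zone center and never increases with $|q|$*, for all $\Delta$, $U$ and $t$ and all potentials obeying Eq. 6.

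Eq. 15 also allows us to interpolate between the ends of the interval. For $k_1\le k<\pi$ we put

$$\theta=\frac{\cot^2(k/2)}{\cot^2(k_1/2)},\qquad u_a=\frac1{1+\xi_a^2\cot^2(k_1/2)} .$$

The $a$-th term of Eq. 15 is then $W_au_a/[\theta+(1-\theta)u_a]$, which is concave in $u_a$ because $0<\theta\le1$. The weights $W_a/C(\pi)$ sum to one, and the weighted mean of $u_a$ is $C(k_1)/C(\pi)$. Jensen's inequality gives

$$\frac1{C(k)}\ge\frac{1-\theta}{C(\pi)}+\frac\theta{C(k_1)} . \tag{16}$$

Equality holds when Eq. 15 has a single term. No better upper bound can therefore be deduced from Eq. 15 and the two end values.

## V. BOUNDS ON THE MICROSCOPIC PARAMETERS

Inserting Eq. 10 in Eq. 16, with $C=S$, we get

$$S(k)\le\frac A{1+\xi^2\cot^2(k/2)},\qquad \xi^2=\frac{A\bar\omega}{2K}-\tan^2\frac\pi N , \tag{17}$$

where $\xi^2>0$ for large $N$. The variance of the site charge is $S_{jj}=N^{-1}\sum_kS(k)$, with $S(0)=0$. The right side of Eq. 17 rises monotonically from 0 to $A$ on $[0,\pi]$, and its mean over that interval is $A/(1+\xi)$. Its discrete mean differs from this by at most $A/N$. In the infinite chain, therefore,

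$$\langle\nu_j^2\rangle-\sigma^2\le B. \tag{18}$$

The eigenvalues of $\nu_j$ are $0$ and $\pm1$, so $\langle\nu_j^2\rangle\ge|\langle\nu_j\rangle|=\sigma$. This proves the first inequality of Eq. 3.

To obtain Eq. 4 we use $s_j=n_{j\uparrow}-n_{j\downarrow}$ and the operator identity $\nu_j^2+s_j^2=1$. The Fourier components $s_k$ obey the same sum rule, Eq. 9, and connect the singlet $|G\rangle$ only to triplets. Hence $\langle s_k^+s_k\rangle\le2K\sin^2(k/2)/E_T$. Averaging over $k$ gives $\langle s_j^2\rangle\le K/E_T$, and adding Eq. 18 gives Eq. 4.

The second inequality of Eq. 3 is variational. For any real $D$, the one-electron operator $T-D\sum_j(-1)^j\nu_j$ has levels $\pm(D^2+4t^2\cos^2p)^{1/2}$, with $p=2\pi n/N$ and $n=0,\dots,M-1$. The mean of $\cos^2p$ is $1/2$. By concavity of the square root, the lowest $N$-electron eigenvalue is at least $-N(D^2+2t^2)^{1/2}$. Taking the expectation value in $|G\rangle$,

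$$K+D\sigma\le\sqrt{D^2+2t^2}.$$

The choice $D=\sqrt2\,t\sigma/\sqrt{1-\sigma^2}$ gives $K^2\le2t^2(1-\sigma^2)$, as required.

For $B<1/4$ and $\sigma>\sigma_-$, we have thus shown that

$$\sigma_+\le\sigma\le\sqrt{1-\frac{K^2}{2t^2}},\qquad t\ge t_{min}=\frac K{\sqrt{2(1-\sigma_+^2)}} . \tag{19}$$

Both limits on $\sigma$ are exact to leading order for strong CDW. To see this, let the $Pt^{II}Pt^{IV}$ configuration be the nondegenerate ground state at $t=0$, and let $\varepsilon$ be the energy needed to move one electron to a neighboring site. To first order, $|G\rangle$ contains each of the $2N$ singly transferred configurations with amplitude $t/\varepsilon$. At any fixed $N$, up to relative corrections of order $t^2$,

$$1-\sigma=4t^2/\varepsilon^2,\qquad K=4t^2/\varepsilon,\qquad \bar\omega=\varepsilon,\qquad \chi_v=4K/\varepsilon^2 .$$

Then $A=2K/\varepsilon$ and $B=K/\varepsilon$, so both limits in Eq. 19 equal $1-4t^2/\varepsilon^2+O(t^4)$. Their difference is of order $(1-\sigma)^2$.

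The interpolation is essential for this agreement. Monotonicity of $S(k)$ alone would put $A$ in place of $B$, which is too large by a factor 2 in this limit and gives no information for compound (2). Monotonicity of $\chi(k)$, combined with the Schwarz inequality at each $k$, would give $2A/\pi$, still too large by a factor $4/\pi$.

Table II applies Eqs. 2 and 19 to the data of Table I. We approximate $\bar\omega$ by the absorption maximum $\omega_{CT}$. We take the tabulated $f$ to refer to one Pt pair and to exhaust the sum rule. Only the row for compound (2) rests on a measured $f$; the other two are consistency tests of the trimer model.

Table II. Limits for the infinite chain in the mixed-valence state, compared with the trimer fit of Ref. 3. Energies are in eV.

| | $K$ | $A$ | $B$ | $\sigma_+$ | $\sigma$ (trimer) | $t_{min}$ | $t$ (trimer) |
|---|---|---|---|---|---|---|---|
| **(1)** | 0.140 | 0.096 | 0.047 | 0.95 | 0.96 | 0.32 | 0.27 |
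| **(2)** | 0.386 | 0.269 | 0.136 | 0.84 | 0.87 | 0.50 | 0.40 |
| **(3)** | 0.644 | 0.455 | 0.242 | 0.59 | 0.78 | 0.56 | 0.44 |

## VI. DISCUSSION AND CONCLUSIONS

For compound (2) the data require either $\sigma\ge0.84$ or $\sigma\le0.16$. By Eq. 4 the second possibility needs a triplet below 0.47 eV, about one sixth of the CT energy, and we discard it for a mixed-valence Pt chain. The lower limit depends only weakly on the reference force field, which is not unique. Raising $\omega_s^o$ from 340 cm$^{-1}$ to the infrared frequency of 355 cm$^{-1}$, at fixed $\omega_s^og_s^2$, lowers $\sigma_+$ to 0.80. Increasing $f$ by 20% lowers it to 0.81.

The trimer value of $\sigma$ respects the lower limit, but the trimer value of $t$ cannot be carried over to the chain. With $t=0.40$ eV and $\sigma=0.87$, Eq. 3 allows at most $f=2.2$, against the observed 3.0, whatever the interactions. An independent upper estimate of $t$ completes the bracket. For example, $t\le0.55$ eV would give $0.84\le\sigma\le0.87$, and $t\le0.70$ eV would give $0.84\le\sigma\le0.92$.

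We now turn to the phonon dispersion. Let $1/\tilde\omega^2$ be the average of $1/\omega^2$ weighted by oscillator strength, so that $\chi(k_1)=4K\sin^2(k_1/2)/\tilde\omega^2$. For the infinite chain, Eq. 16 with $C=\chi$ becomes

$$\chi_v(q)\le\frac{\chi_v}{1+(\chi_v\tilde\omega^2/4K)\tan^2(q/2)} . \tag{20}$$

The zone-center maximum proposed in Ref. 3 is therefore strict, and the drop away from it is bounded from below by zone-center data. For compound (2), with $\tilde\omega\simeq\omega_{CT}$, the response at the zone boundary is at most $0.53\,\chi_v$.

To convert this into a frequency, we hold the heavy Pt units fixed and use the point-charge coupling of Ref. 3. At the zone boundary the symmetric stretch shifts only the $Pt^{IV}$ site energies, with alternating sign. The last term of Eq. 1 is then replaced by $R\,\omega_s^og_s^2\chi_v(\pi/2)$, where

$$R=\frac{2\,\Sigma_-(d_1)^2}{[\Sigma_+(d_1)+\Sigma_+(d-d_1)]^2},\qquad \Sigma_\pm(x)=\sum_{n=-\infty}^{\infty}(\pm1)^n\frac{\text{sgn}(x+2nd)}{(x+2nd)^2}.$$

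For the $Pt^{IV}$-Cl distance $d_1=2.327$ Å, the three sums are 0.192, 0.175 and 0.090 Å$^{-2}$, in the order written, so $R=1.05$. With $\omega_s=312$ cm$^{-1}$ and a flat reference branch at 340 cm$^{-1}$, Eq. 20 then requires an upward dispersion of at least about 13 cm$^{-1}$.

The isotopic fine structure indicates 6.5 cm$^{-1}$.[3,4] The sign is thus explained by e-ph coupling, but the size constrains the reference state. Within this description, either the reference branch falls by about 6 cm$^{-1}$ or more across the zone, or $\omega_s^o$ is below 340 cm$^{-1}$. In the latter case $\chi_v$ is smaller and the lower limit on $\sigma$ becomes stronger.

In summary, the trimer estimate of the CDW amplitude has been replaced by inequalities which hold for the infinite correlated chain, and the qualitative argument on $\chi_v(q)$ by a proof. The inequalities are exact for the isolated one-band chain at fixed nuclei, whereas the numerical values inherit the uncertainties of the input data. The proof uses electron-hole symmetry and does not cover the two-band model. We have not been able to remove $t$ from the upper limit on $\sigma$.

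For the weaker CDW of the PtBr and PtI series all the inequalities remain valid. However, the first of Eq. 3 gives no information once $B\ge1/4$, and the lower limit must then come from Eq. 4, which requires the triplet gap.

## REFERENCES

1. K. Nasu, J. Phys. Soc. Jpn. **52**, 3865 (1983); D. Baeriswyl and A. R. Bishop, J. Phys. C **21**, 339 (1988).
2. J. T. Gammel et al., Phys. Rev. B **45**, 6408 (1992). For density-matrix renormalization group and density-functional studies, see arXiv:cond-mat/9607194 and arXiv:cond-mat/9308025.
3. A. Girlando, A. Painelli, M. Ardoino, and C. Bellitto, *Reference Force Field and CDW Amplitude of Mixed-Valence Halogen-Bridged Pt Complexes*, arXiv:cond-mat/9412082.
4. S. P. Love et al., Phys. Rev. B **46**, 813 (1992). The dispersion width is taken as quoted in Ref. 3.
5. G. D'Avino et al., Phys. Rev. Lett. **99**, 156407 (2007).
6. I. Souza, T. Wilkens, and R. M. Martin, Phys. Rev. B **62**, 1666 (2000); Y. Onishi and L. Fu, arXiv:2406.06783.
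7. D. Bałut, B. Bradlyn, M. D. Collins, and P. Abbamonte, arXiv:2601.19054.
8. E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995).
9. T. Miyao, arXiv:1606.04197.
10. M. Aizenman and H. Duminil-Copin, Ann. Math. **194**, 163 (2021).
11. *Exact Constraints on Frustrated Quantum Magnets from Reflection Positivity*, arXiv:2612.29534.
12. T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).
13. J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
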